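# SPIN-RAISING OPERATORS AND RIGIDITY OF EINSTEIN BACKGROUNDS IN QUANTUM COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reflective boundary conditions relate the two totally symmetric field strengths of a massless field through the normal to the boundary. Their invariance under all spin-3/2 gauge transformations has been used to argue that a background bounded by a 3-sphere is flat, under the postulate that the curvature obeys no boundary condition of its own. This paper removes the postulate and reduces the hypothesis to a single gauge transformation. Let a connected Einstein 4-manifold with $R_{ab}=3\kappa g_{ab}$ have a boundary component which is a round 3-sphere of radius $r$, with $\kappa r^2<1$. If one gauge parameter, itself reflective and non-zero on a dense subset of the sphere, preserves the boundary conditions, then the manifold has constant curvature. This holds for every half-odd spin $s\ge 3/2$, and requires neither compactness nor a sign for the extrinsic curvature. It extends to a large class of boundaries isometric to convex hypersurfaces, but fails under arbitrarily small squashing of the sphere. The preservation conditions for spin-raising operators are also solved for all spins. They reduce to one algebraic condition on the twistors, which forces the boundary to be totally umbilic.

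PACS numbers: 04.20.Cv, 04.60.-m, 98.80.Qc

&nbsp;

Reflective boundary conditions for massless fields originate in supergravity on anti-de Sitter space-time [1-2], and were carried over to quantum cosmology in [3]. Esposito and Pollifrone [4] obtained two results about them on a 3-sphere. They derived differential conditions, involving both fields and twistors, for their preservation under spin-raising. They also argued that gauge invariance for spin $\frac32$ allows only a flat background. That argument uses arbitrary gauge parameters, and it passes from the boundary to the interior by postulating that no boundary condition may be placed on the curvature. Later work treated Rarita-Schwinger potentials [5] and a cosmological constant [6], obtaining flatness or conformal flatness from equations imposed throughout the interior. The postulate is retained in the review [7].

There are also purely geometric rigidity theorems for round boundaries. Positive-mass methods apply to compact fillings whose outward mean curvature is at least that of the model, for Euclidean balls [8] and for small spherical caps [9]. In particular, they already give flatness for a compact, mean-convex, Ricci-flat filling of a round sphere. Ge, Lai and Zhu [10] characterize the hemisphere by a Codazzi condition at the boundary, assuming compactness and a lower bound on sectional curvature. Our aim is to solve the preservation conditions of [4], and then to prove a rigidity theorem which needs neither the postulate of [4] nor the global assumptions of [8-10].

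Let $(M,g)$ be a connected Riemannian spin 4-manifold, with $g_{ab}=\epsilon_{AB}\epsilon_{A'B'}$. All fields are smooth up to the boundary, whose real unit normal is $n$. For spin $s>0$, the boundary conditions on the two independent field strengths are

$$
2^{s}\,n^{AA'}\cdots n^{LL'}\,\phi_{A\dots L}=\epsilon\,\widetilde\phi^{A'\dots L'},\qquad \epsilon=\pm1 . \tag{1}
$$

Constant phases due to other conventions for the Euclidean normal can be absorbed in the primed fields.

We denote the unprimed and primed spin-spaces by $S^+$ and $S^-$, and label fields accordingly. Juxtaposition of symmetric spinors means their symmetrized product. We use an orthonormal frame $e_0=n,e_1,e_2,e_3$, in which $i,j,k,l$ are tangential indices. The induced metric is $h$, the extrinsic curvature is $K_{ij}=g(\nabla_in,e_j)$, and $H={\rm tr}\,K$. Clifford multiplication by $e_a$ is denoted by $c_a$, with $c_ac_b+c_bc_a=-2\delta_{ab}$.

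The map $c_0:\xi^A\mapsto\sqrt2\,n^{AA'}\xi_A$ preserves the $\epsilon$-spinors and the Euclidean conjugation. We use it to identify $S^-$ with $S^+$ on the boundary, so that (1) reads $\phi_-=\epsilon\phi_+$. The operators $\gamma_i=c_0c_i$ on $S^+$ obey $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. Since $\nabla_i(c_0\xi)=c_0(\nabla_i\xi-K_{ij}\gamma_j\xi)$, the identification gives

$$
c_0=\pm1,\qquad c_i=-\gamma_i,\qquad \nabla_i=D_i\pm\tfrac12K_{ij}\gamma_j\qquad{\rm on}\ S^\pm , \tag{2}
$$

where $D$ is the intrinsic connection. We write $J_i$ for the extension of $\gamma_i$ to symmetric spinors by the Leibniz rule. On spinors with $m$ indices, $J_iJ_i=-m(m+2)$.

We first study spin-raising, near a connected real-analytic hypersurface $\Sigma$ in a background of constant curvature. A massless field with $m=2s\geq1$ indices obeys $c_a\nabla_a\chi_\pm=0$, with $c_a$ acting on any one index. Summing over the $m$ indices gives

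$$
\nabla_0\chi_\pm=\pm\frac1m J_i\nabla_i\chi_\pm . \tag{3}
$$

Let $\omega_+,\omega_-$ be independent solutions, not both zero, of the twistor equations $\nabla_a\omega_\pm=c_a\pi_\mp$. Up to normalization, the raised fields are [11]

$$
R_\pm=(c_a\omega_\mp)\nabla_a\chi_\pm+\frac{m+1}{2}\,(c_a\nabla_a\omega_\mp)\,\chi_\pm . \tag{4}
$$

For $m=0$ we take two solutions of the conformally invariant wave equation, subject to

$$
\chi_-=\epsilon\chi_+,\qquad(\nabla_0+\beta)\chi_-=-\epsilon(\nabla_0+\beta)\chi_+\qquad{\rm on}\ \Sigma , \tag{5}
$$

with $\beta$ analytic. The choice made in [4] is $\beta=0$.

Fix a sign $\epsilon'$ for the raised field. We say that spin-raising *preserves* the boundary conditions if $R_-=\epsilon'R_+$ on $\Sigma$ for every massless pair which is defined near a point of $\Sigma$ and obeys (1), or (5) when $s=0$.

The twistor equation gives $c_a\nabla_a\omega=\frac43c_i\nabla_i\omega$. For $m\ge1$, substitution of (2) and (3) into (4) therefore yields

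$$
-R_\pm=P(\omega_\mp,\chi_\pm)\pm Q(\omega_\mp,\chi_\pm), \tag{6}
$$

where

$$
P(\omega,\chi)=\frac1m\,\omega\,J_iD_i\chi+(\gamma_i\omega)D_i\chi+\frac{2(m+1)}3(\gamma_iD_i\omega)\chi , \tag{7}
$$

$$
Q(\omega,\chi)=\frac1{2m}\,\omega\,K_{ij}J_iJ_j\chi+\frac12K_{ij}(\gamma_i\omega)(J_j\chi)+\frac{m+1}3H\omega\chi . \tag{8}
$$

Applying $J_iJ_i$ to $\omega\chi$ shows that $(\gamma_i\omega)(J_i\chi)=-m\,\omega\chi$. Hence, if $K=kh$,

$$
Q=\tfrac12k\,[-(m+2)-m+2(m+1)]\,\omega\chi=0 .
$$

Put $\theta=\epsilon\omega_+-\epsilon'\omega_-$, $\theta^*=\epsilon\omega_++\epsilon'\omega_-$ and $\chi=\chi_+$. Then (6) gives

$$
\epsilon'R_+-R_-=P(\theta,\chi)-Q(\theta^*,\chi). \tag{9}
$$

For $m=0$ the normal derivative cannot be eliminated, and (4) becomes

$$
-R_\pm=(\gamma_i\omega_\mp)D_i\chi_\pm+\tfrac23(\gamma_iD_i\omega_\mp)\chi_\pm\pm\omega_\mp(\nabla_0+\tfrac13H)\chi_\pm .
$$

Together with (5), this gives

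$$
\epsilon'R_+-R_-=(\gamma_i\theta)D_i\chi+\tfrac23(\gamma_iD_i\theta)\chi+\theta(\nabla_0+\beta)\chi-(\tfrac13H-\beta)\theta^*\chi . \tag{10}
$$

Suppose now that $\theta=0$, i.e.

$$
\omega_-=\eta\,\omega_+\quad{\rm on}\ \Sigma,\qquad \eta\equiv\epsilon\epsilon' . \tag{11}
$$

Eliminating $D_i\omega_+$ between the two tangential twistor equations gives $K_{ij}\gamma_j\omega_+=\gamma_i(\eta\pi_+-\pi_-)$. Thus every principal curvature $k_i$ obeys $k_i\omega_+=\eta\pi_+-\pi_-$, and $\Sigma$ is umbilic wherever $\omega_+\ne0$. Such points are dense. Otherwise $\omega_\pm$, and hence $\pi_\pm$, would vanish on an open subset of $\Sigma$, and their values at one point determine the twistors. Therefore $Q=0$ and (9) vanishes. So does (10) when $\beta=H/3$.

For the converse, fix $p\in\Sigma$ and a non-zero spinor $o$ at $p$. The three spinors $\gamma_io$ are linearly dependent, so $\zeta_i\gamma_io=0$ for some complex $\zeta\neq0$. For $m\geq 1$ we need a massless pair obeying (1), with $\chi=0$ and $D_i\chi=\zeta_io^m$ at $p$.

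If $\Sigma$ is the hyperplane $x^0=0$ in flat space and $p$ is the origin, $\chi_+=\epsilon\chi_-=(\zeta_ix^i)o^m$ is such a pair. Any totally umbilic $\Sigma$ is locally conformal to a hyperplane, and both (1) and the field equations are conformally invariant, so the pair exists in that case too. For $m=1$ it exists on any analytic $\Sigma$, by the Cauchy-Kovalevskaya theorem for the Weyl equations.

For this pair, (9) at $p$ equals $(\zeta_i\gamma_i\theta)\,o^m$. The kernel of $\zeta_i\gamma_i$ is spanned by $o$, so preservation makes $\theta(p)$ proportional to $o$. Since $o$ is arbitrary, $\theta(p)=0$.

For $m=0$, the Cauchy-Kovalevskaya theorem allows arbitrary values of $\chi$, $D_i\chi$ and $\nabla_0\chi$ at $p$. The third term of (10) then forces $\theta=0$, and the last term forces $\beta=H/3$. We have proved the following.

*Condition (11) implies that $\Sigma$ is totally umbilic and that spin-raising preserves the boundary conditions for every $s\geq0$, with $\beta=H/3$ for $s=0$. Conversely, suppose that preservation holds for one value of $s$, and that either $\Sigma$ is totally umbilic or $s\le\frac12$. Then (11) holds, and $\beta=H/3$ if $s=0$.*

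In flat space $\omega_\pm=\omega^o_\pm+x^ac_a\pi_\mp$, with $\omega^o_\pm$ and $\pi_\pm$ constant. On the sphere $x=rn$, before identifying the spin-spaces, (11) reads $\omega_-^o+rc_0\pi_+=\eta c_0\omega_+^o-\eta r\pi_-$. This holds for all $n$ if and only if

$$
\omega_+^o=\eta r\,\pi_+,\qquad \omega_-^o=-\eta r\,\pi_- . \tag{12}
$$

Spin-lowering, which is contraction with $\omega_\pm$, also preserves (1) when (11) holds. Indeed, (12) is the spin-lowering condition of [3] in our conventions. The spin-raising conditions of [4], when required of all local solutions, thus reduce to the same algebraic equations. Moreover, since $H\neq0$ on the sphere, no non-zero pair of twistors preserves the scalar conditions with $\beta=0$. A related obstruction from the trace-free part of $K$ occurs in linearized supergravity [12].

We now turn to potentials and to the main result. From here on $M$ is any Einstein manifold, $R_{ab}=3\kappa g_{ab}$, as consistency of the spin-$\frac32$ field equations requires [13-14]. Neither compactness of $M$ nor analyticity of its boundary is assumed. For $s\ge\frac32$, the field strength and the gauge transformations are

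$$
\phi_{AB\dots L}=\nabla_{M'(A}\Gamma^{M'}_{B\dots L)},\qquad
\widehat\Gamma^{M'}_{BC\dots L}=\Gamma^{M'}_{BC\dots L}+\nabla^{M'}{}_{(B}\,\nu_{C\dots L)} . \tag{13}
$$

The independent fields of opposite chirality obey the same formulae with primed and unprimed indices interchanged. The parameters $\nu_\pm$ have $N=2s-2$ indices. For $s=\frac32$, the cosmological term in the gauge transformations of [6,14] is a pure trace and does not contribute to (13).

By the spinor Ricci identities [11], a gauge transformation changes $\phi_\pm$ by $N\,\psi_\pm\cdot\nu_\pm$. Here $\psi_\pm$ are the Weyl spinors, and

$$
(\psi\cdot\nu)_{ABCD\dots L}\equiv\psi_{M(ABC}\,\nu_{D\dots L)}{}^{M}. \tag{14}
$$

The scalar-curvature term of the Ricci identities, which leads to $\Lambda=0$ in [4], drops out on total symmetrization.

Consider parameters which obey $\nu_-=\lambda\nu_+$ on a non-empty open subset $U$ of the boundary, with $\lambda$ a real constant. The values $\lambda=\pm1$ give the reflective conditions (1) for the parameters themselves. We also allow $\lambda=\infty$, meaning $\nu_+=0$, with the obvious changes below. The transformation preserves (1) on $U$ if and only if

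$$
q\cdot\nu_+=0,\qquad q\equiv\psi_+-\epsilon\lambda\,\psi_- . \tag{15}
$$

For half-odd $s$, we call $\lambda$ *admissible on $U$* if (15) holds for one such parameter which is non-zero on a dense subset of $U$. For integer $s$ we require two such parameters, linearly independent at each point of a dense subset. The parameters need not satisfy any differential equation.

At a given point, regard $q$ and $\nu_+$ as homogeneous polynomials in two variables, of degrees $4$ and $N$, and suppose that neither is zero. Then (15) says that $dq\wedge d\nu_+=0$. Contraction with the Euler vector field gives $4q\,d\nu_+=N\nu_+\,dq$, so $\nu_+^4$ is a constant multiple of $q^N$. This determines $\nu_+$ up to a factor, which excludes two independent solutions. If $N$ is odd, it also forces $q$ to have a fourfold root. That is impossible, because $q$ is real under Euclidean conjugation and its roots therefore occur in antipodal pairs. Admissibility thus implies $q=0$ on a dense subset of $U$, and hence on $U$.

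Let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor, which are respectively even and odd under reflection of $n$. This reflection interchanges $\psi_+$ and $\psi_-$, which correspond to $E+B$ and $E-B$ up to a common factor. Consequently, for every $s\geq\frac32$, $\lambda$ is admissible on $U$ if and only if

$$
(1-\epsilon\lambda)E+(1+\epsilon\lambda)B=0\qquad{\rm on}\ U . \tag{16}
$$

In particular, $\lambda=-\epsilon$ means $E=0$, and $\lambda=\epsilon$ means $B=0$.

The postulate of [4] can now be replaced by unique continuation (cf [16]). Let a massless field of positive spin vanish on $U$. Equation (3) holds on the hypersurfaces parallel to $U$, so by induction all normal derivatives vanish on $U$. Extend the metric smoothly across a small part of $U$, and extend the field by zero. The extended field is a smooth solution of a twisted Dirac equation. By squaring the Dirac operator, it obeys $|\nabla^a\nabla_a\chi|\le C(|\chi|+|\nabla\chi|)$ locally. Aronszajn's theorem [15] states that a solution of this inequality on a connected manifold vanishes identically if it vanishes on a non-empty open set. Hence the field is zero.

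The Weyl spinors of an Einstein metric are massless fields, by the Bianchi identity. *If $E=B=0$ on any non-empty open subset of the boundary, $M$ therefore has constant curvature.* By (16), this is the case whenever two different values of $\lambda$ are admissible on $U$. The same argument shows that, for parameters which solve the Weyl equations as in [4], every non-trivial solution meets the density requirement.

A single value of $\lambda$ controls only half of the Weyl tensor, and the other half must come from the geometry of the boundary. Let ${\cal R}_{ij}$ and ${\cal R}$ be the Ricci and scalar curvatures of $h$. For symmetric $3\times3$ matrices put

$$
\sigma(X,Y)=\tfrac12({\rm tr}X\,{\rm tr}Y-{\rm tr}XY),\qquad\sigma(X)=\sigma(X,X)={\rm tr}\,{\rm cof}X ,
$$

where ${\rm cof}X$ is the cofactor matrix. The form $\sigma$ has exactly one positive direction and is non-degenerate. With a suitable orientation, the Gauss and Codazzi equations are

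$$
\tfrac12{\cal R}h_{ij}-{\cal R}_{ij}=\kappa h_{ij}+E_{ij}+({\rm cof}K)_{ij},\qquad B_{ij}=\varepsilon_{ikl}D_kK_{lj}. \tag{17}
$$

Let $M_\kappa$ be the complete, simply connected 4-manifold of constant curvature $\kappa$. Suppose that $(U,h)$ is isometric to a hypersurface of $M_\kappa$ whose extrinsic curvature $\bar K$ has non-zero eigenvalues $l_i$. This is an assumption on the intrinsic metric only. Comparing the two Gauss equations, and using ${\rm tr}E=0$, we find

$$
E={\rm cof}\bar K-{\rm cof}K,\qquad\sigma(K)=\sigma(\bar K). \tag{18}
$$

Since $\bar K$ is a Codazzi tensor, it suffices to prove that $K=\pm\bar K$ on an open set, for then $E=B=0$ there.

If $\lambda=-\epsilon$ is admissible, then ${\rm cof}K={\rm cof}\bar K$. Taking determinants gives $\det K=\pm\det\bar K\ne0$. Hence $K=(\det K)({\rm cof}K)^{-1}=\pm\bar K$, as required.

If $\lambda=\epsilon$ is admissible, then $K$ is a Codazzi tensor, and commuting derivatives gives

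$$
D_kD_kK_{ij}=D_iD_jH+{\cal R}_{il}K_{lj}-{\cal R}_{ikjl}K_{kl}. \tag{19}
$$

The antisymmetric part of (19) is the known fact that a Codazzi tensor commutes with the Ricci tensor [17]. By the Gauss equation in $M_\kappa$, $K$ then commutes with ${\rm cof}\bar K=(\det\bar K)\bar K^{-1}$, and hence with $\bar K$. At each point we can therefore diagonalize both, with eigenvalues $k_i$ and $l_i$. We use this first locally and then globally.

Suppose that at one point the $l_i$ are distinct and that, in the principal frame,

$$
D_3\bar K_{12}\neq0,\qquad d({\rm tr}\bar K)\wedge d\sigma(\bar K)\ne0 . \tag{20}
$$

These conditions persist on a connected neighbourhood. For distinct $i,j,k$, without summation,

$$
D_kK_{ij}=(k_i-k_j)\,h(D_ke_i,e_j),\qquad D_k\bar K_{ij}=(l_i-l_j)\,h(D_ke_i,e_j).
$$

Both left-hand sides are totally symmetric, and the second is non-zero. Thus $(k_i-k_j)/(l_i-l_j)$ is the same for all pairs, so $K=u\bar K+vh$ with smooth functions $u,v$. The Codazzi equation now gives $l_i\,e_j(u)+e_j(v)=0$ for both $i\neq j$, so $u$ and $v$ are constant. By (18),

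$$
(u^2-1)\sigma(\bar K)+2uv\,{\rm tr}\bar K+3v^2=0 .
$$

The second condition in (20) then gives $u=\pm1$ and $v=0$, i.e. $K=\pm\bar K$.

Symmetric boundaries, including the round sphere, violate (20) and need a global argument. By an *ovaloid* we mean the smooth boundary, with $\bar K>0$, of a compact convex body in $M_\kappa$. For $\kappa>0$ the body is taken to lie in an open hemisphere centred at one of its interior points. Let $\lambda=\epsilon$ be admissible on a boundary component $\Sigma$ isometric to an ovaloid, and assume that at each point

$$
K\ \text{is semidefinite}\qquad\text{or}\qquad \max_i l_i\le(7+4\sqrt3)\,\min_i l_i . \tag{21}
$$

By (18), $H^2-|K|^2=2\sigma(\bar K)>0$. Reversing the sign of $K$ if necessary, we may therefore assume $H>|K|$ everywhere. It follows that $k_i+k_j>0$ for $i\ne j$.

For $\kappa=0$, let $x$ be Cartesian coordinates on $M_\kappa$. Otherwise, realize $M_\kappa$ in the quadric $V^2+\kappa|x|^2=1$, $x\in{\bf R}^4$, with metric $|dx|^2+dV^2/\kappa$, and place the body in the region $V>0$. In all cases we take $x=0$ inside the body. The components of $x$ have Hessian $-\kappa x$ times the metric of $M_\kappa$. If $\bar n$ is the normal of the ovaloid, their restrictions to $\Sigma$ therefore obey

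$$
D_iD_jx=-\kappa\,h_{ij}\,x-\bar K_{ij}\,\partial_{\bar n}x . \tag{22}
$$

It follows that the one-form $X_{ij}D_jx$ is closed whenever $X$ is a Codazzi tensor commuting with $\bar K$. Since $\Sigma$ is simply connected, there are maps $y,z:\Sigma\to{\bf R}^4$ with

$$
dy=dx\circ(K+\bar K),\qquad dz=dx\circ(K-\bar K). \tag{23}
$$

These are Combescure transforms of $x$ (cf [18]). Put $a_i=k_i+l_i$ and $b_i=k_i-l_i$. The second equation in (18) becomes $\sum_{i\neq j}a_ib_j=0$.

For ${\bf R}^4$-valued forms, write $[X,Y,Z,W]=\varepsilon_{\alpha\beta\gamma\delta}X^\alpha\wedge Y^\beta\wedge Z^\gamma\wedge W^\delta$. The 3-form $\Omega=[x,dx,dx,dx]$ vanishes nowhere, because rays from the origin cross the ovaloid transversally. Evaluation on a common eigenframe shows that $[z,dx,dy,dz]$ contains the factor $\sum_{i\ne j}a_ib_j$ and so vanishes. It also shows that $[x,dz,dy,dz]=\frac13F\,\Omega$, where

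$$
F\equiv a_1b_2b_3+a_2b_3b_1+a_3b_1b_2 .
$$

Since $d[x,z,dy,dz]=-[z,dx,dy,dz]+[x,dz,dy,dz]$, Stokes' theorem yields

$$
\int_\Sigma F\,\Omega=0 . \tag{24}
$$

We now show that $F\le0$, with equality only where $K=\bar K$. Suppose first that all $a_i$ are positive. Put $T={\rm diag}(b_i/a_i)$ and $A={\rm diag}(1/a_i)$. Then

$$
F=a_1a_2a_3\,\sigma(T),\qquad \sigma(T,A)=\frac{\sum_{i\ne j}a_ib_j}{2a_1a_2a_3}=0,\qquad\sigma(A)>0 .
$$

The form $\sigma$ is negative-definite on the orthogonal complement of $A$, so $F<0$ unless $T=0$. This is a case of Alexandrov's inequality for mixed discriminants.

Suppose instead that $a_1\le0$. Then $k_1<0<k_2,k_3$, so the second alternative in (21) holds. Write $k_1=-t\,l_1$, $k_2=w_2l_2$ and $k_3=w_3l_3$, where $t\ge1$ and the labels are chosen so that $0<w_2\le w_3$. In these variables

$$
\frac F{l_1l_2l_3}=(t-1)(1-w_2)(w_3-1)-2(t+1)(w_2w_3-1), \tag{25}
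$$

while (18) gives

$$
l_2l_3(w_2w_3-1)=l_1l_2(1+tw_2)+l_1l_3(1+tw_3).
$$

With $\rho=l_1/l_2$, this implies $w_2w_3-1>\rho tw_3$. In particular $w_3>1$ and $w_2>\rho t$. If $w_2\ge1$, then (25) is negative. If $w_2<1$, then

$$
\frac F{l_1l_2l_3}<w_3\big[(t-1)(1-\rho t)-2\rho t(t+1)\big]=-w_3\big[3\rho t^2-(1-\rho)t+1\big]. \tag{26}
$$

The last quadratic has discriminant $\rho^2-14\rho+1$. This is non-positive for $7-4\sqrt3\le\rho\le7+4\sqrt3$, which is the range allowed by (21). Thus $F<0$ in this case as well, and (24) forces $K=\bar K$ on all of $\Sigma$.

Formula (24) follows the integral method of Herglotz and Chern [19], used in space forms by Guan and Shen [20]. In [20], however, both tensors are second fundamental forms of hypersurfaces in the space form. Here $K$ is not known to satisfy the Gauss equation of $M_\kappa$, and it may be indefinite. For a round sphere, the conclusion $K=\pm\bar K$ can also be reached by the method of Cheng and Yau [21]. Collecting the cases, we obtain the main result.

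*Let $M$ be a connected Einstein spin 4-manifold with $R_{ab}=3\kappa g_{ab}$, and let $s\geq\frac32$. Each of the following conditions implies that $M$ has constant curvature $\kappa$:*

*(a) two different values of $\lambda$ are admissible on some non-empty open subset of the boundary;*

*(b) $\lambda=-\epsilon$ is admissible on a non-empty open subset isometric to a hypersurface of $M_\kappa$ with $\det\bar K\neq0$;*

*(c) $\lambda=\epsilon$ is admissible on such a subset, and at one of its points the $l_i$ are distinct and (20) holds;*

*(d) $\lambda=\epsilon$ is admissible on a boundary component which is isometric to an ovaloid and satisfies (21).*

*Conversely, in constant curvature every gauge transformation preserves (1).*

The converse is immediate from (14). A round 3-sphere with $\kappa r^2<1$ is an ovaloid with $l_1=l_2=l_3$, so both (b) and (d) apply to it. *For half-odd spin on such a sphere, one reflective gauge parameter of either sign, non-zero on a dense subset and preserving (1), forces constant curvature. A Ricci-flat background is then flat, whatever the radius.*

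The background itself is determined if, in addition, $M$ is compact, its whole boundary is isometric to an ovaloid on which (b) or (d) holds, and the outward mean curvature is positive somewhere. In that case $K=\bar K$. In constant curvature, $h$ and $K$ determine the metric in Gaussian normal coordinates. We can therefore glue $M$ smoothly to the exterior of the convex body and obtain a complete manifold covered by $M_\kappa$. The exterior is simply connected, so it lifts to disjoint congruent copies of itself, one for each sheet. Any two congruent copies intersect, so there is only one sheet. Thus $M$ is the convex body. For a round boundary it is a Euclidean ball, a hyperbolic ball or a spherical cap.

It remains to see how far the hypotheses are necessary. By Koiso's theorem [22], real-analytic data $(h,K)$ on a compact 3-manifold which satisfy $\sigma(K)=\frac12{\cal R}-3\kappa$ and $D_jK_{ij}=D_iH$ are induced by an Einstein metric, with $R_{ab}=3\kappa g_{ab}$, on a collar.

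Take a Berger sphere with unit Killing field $\xi$, so that $D_i\xi_j=\mu\,\varepsilon_{ijk}\xi_k$ with constant $\mu\ne0$. Planes containing $\xi$ have sectional curvature $\mu^2$. Write $\mu^2+\delta$ for that of the plane orthogonal to $\xi$, so that the round sphere has $\delta=0$ and $\mu^2=r^{-2}$. Let $K$ have constant eigenvalues, $k_1$ along $\xi$ and $k_2$ orthogonal to it, and put $\tau=\mu^2-\kappa$. The constraints reduce to

$$
k_2^2+2k_1k_2=3\tau+\delta , \tag{27}
$$

and (17) gives

$$
E_{ij}=(k_1k_2-\tau)(3\xi_i\xi_j-h_{ij}),\qquad B_{ij}=\mu(k_1-k_2)(3\xi_i\xi_j-h_{ij}). \tag{28}
$$

First, let $\tau>0$ and let $\delta\neq0$ be arbitrarily small. The choice $k_1=k_2=\sqrt{\tau+\delta/3}$ gives $B=0$ and $E\ne0$. The choice $k_2=\sqrt{\tau+\delta}$, $k_1=\tau/k_2$ gives $E=0$ and $B\neq0$. For both reflective signs, closeness to a round metric therefore cannot replace embeddability in $M_\kappa$.

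Second, let $\delta=\tau=0$. The choice $k_2=0$, $k_1\neq0$ gives $E=0$ and $B\ne0$. Hence the inequality $\kappa r^2<1$ cannot be relaxed to $\kappa r^2\le1$.

Third, let $\delta=0$ and $k_2\neq0$, and solve (27) for $k_1$. Then $E=(k_2/3\mu)B$, and $B\ne0$ unless $k_2^2=\tau$. Any $\lambda\neq\pm1$ can thus be made admissible by a choice of $k_2$, and the resulting collar has non-constant curvature unless

$$
9\left(\frac{1+\epsilon\lambda}{1-\epsilon\lambda}\right)^2=1-\kappa r^2 . \tag{29}
$$

So the reflective values $\lambda=\pm1$ are exactly the real values which force constant curvature for all round boundaries with $\kappa r^2<1$. For $\kappa=0$ and $\lambda=0$ or $\infty$, these data are $K=\pm r^{-1}{\rm diag}(-1,3,3)$, known from the generalized Killing spinors of Moroianu and Semmelmann [23].

To conclude, the spin-raising conditions of [4] have been solved for all spins. On a 3-sphere they coincide with the algebraic conditions for spin-lowering, and they select the conformally invariant Robin condition for scalars.

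The flatness result of [4] has been strengthened to a rigidity theorem for Einstein manifolds. With unrestricted gauge parameters, an arbitrarily small piece of an arbitrary boundary forces constant curvature. With a single reflective parameter of half-odd spin, the same conclusion holds for round spheres with $\kappa r^2<1$ and for the boundaries in (b)-(d).

Three cases are not settled here. For $\lambda=\epsilon$, we have not treated round spheres with $\kappa r^2\ge1$, nor ovaloids to which neither (c) nor (d) applies. For $\kappa=0$, the examples above leave open the two values $\epsilon\lambda=-2$ and $-\frac12$ which solve (29). The first of these problems is the most relevant to cosmology, since $\kappa r^2>1$ is the range in which a 3-sphere no longer bounds a real spherical cap.
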